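\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[The Bernoulli property in rank one]{On the Bernoulli property for geodesic flows of rank one CAT(0) spaces and Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite, weakly mixing Bowen--Margulis measure for the geodesic flow of a geodesically complete rank one CAT(0) space is Bernoulli. For compact quotients this covers the measure of maximal entropy, except on graphs with commensurable edge lengths. The result holds for all measures with a product structure on geodesics of zero width, and assumes neither smoothness nor compactness.

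The proof builds a cross-section with an exact Markov property from the action on the boundary. It uses no rate of contraction and no modulus of continuity for the return time. It also applies to rank one convex projective manifolds and to the flows of relatively Anosov groups.
\end{abstract}

\maketitle

\section{Introduction}

A basic task of ergodic theory is to identify, up to isomorphism, the flows that arise in geometry. The most complete answer is available for Bernoulli flows. They have all the usual mixing properties and, by Ornstein's theory \cite{Orn}, they are classified by entropy.

Ornstein and Weiss \cite{OW} showed that geodesic flows of compact hyperbolic surfaces are Bernoulli. Ratner \cite{Rat} extended this to Gibbs measures of mixing Anosov flows, and Pesin \cite{Pes} to smooth hyperbolic measures. For compact rank one manifolds of nonpositive curvature, Knieper's measure of maximal entropy \cite{Kn} was shown to be Bernoulli by Ledrappier, Lima and Sarig \cite{LLS} in dimension two and by Call and Thompson \cite{CT} in general; see also \cite{ALP}. Among singular spaces, the property is known for compact locally CAT($-1$) spaces, by Constantine, Lafont and Thompson \cite{CLT}, and for flat surfaces with large cone angles, by Call, Constantine, Erchenko, Sawyer and Work \cite{CCESW}. These proofs rely on smooth ergodic theory, on a H\"older coding, or on a specification property.

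Bowen--Margulis measures have been constructed in many settings where such tools are not at hand. Following Babillot \cite{Bab}, mixing was proved for rank one CAT(0) spaces by Ricks \cite{Ric1} and Link \cite{Lin}, and for rank one convex projective manifolds by Blayac \cite{Bla}, after work of Bray \cite{Bray}. See \cite{BCZZ,KO} for relatively Anosov groups and \cite{LL} for recent work on noncompact manifolds. To our knowledge, neither the Bernoulli nor the Kolmogorov property was known in this generality. This is so even for compact nonpositively curved cube complexes, and for compact convex projective manifolds that are not strictly convex.

\subsection{Statement of results}

Let $X$ be a proper CAT(0) space and let $\Gamma$ be a countable group acting properly on $X$ by isometries. Let $GX$ be the space of unit speed geodesic lines, with its geodesic flow. We call an invariant probability $m$ on $\Gamma\backslash GX$ \emph{regular} if almost every line has zero width, that is, if it is the only line joining its endpoints, up to a shift of the parameter. The lift of such a measure has the form $\lambda\otimes dt$, where $\lambda$ is a $\Gamma$-invariant measure on $\partial X\times\partial X$.

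We call $m$ \emph{quasi-product} if $\lambda\ll\nu^-\otimes\nu^+$ for some finite measures $\nu^\pm$ on $\partial X$. Nothing is assumed about the density. Bowen--Margulis measures, and Gibbs measures built from a pair of Patterson densities, are quasi-product by construction.

\begin{maintheorem}\label{thm:A}
Let $m$ be ergodic, regular and quasi-product, and not carried by a periodic orbit. Then the geodesic flow with the measure $m$ is either a Bernoulli flow, or isomorphic to the product of a Bernoulli flow and a rotation flow on a circle. In particular, if it is weakly mixing then it is Bernoulli.
\end{maintheorem}

Suppose that $X$ is geodesically complete and that $\Gamma$ is non-elementary and contains a rank one isometry. Ricks \cite{Ric1} proved that a finite Bowen--Margulis measure is regular. He also proved that, if the limit set is all of $\partial X$, it is mixing unless $X$ is a tree with all edge lengths in $c\Z$ for some $c>0$. We therefore obtain the following.

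\begin{corollary}\label{cor:cat0}
Let $X$ be a proper, geodesically complete CAT(0) space. Let $\Gamma$ be non-elementary, with a rank one element, full limit set and finite Bowen--Margulis measure. Then this measure is Bernoulli, unless $X$ is a tree with all edge lengths in $c\Z$ for some $c>0$.
\end{corollary}

The last two hypotheses on $\Gamma$ hold when the action is cocompact. For a compact locally CAT(0) space the measure is the unique measure of maximal entropy \cite{Ric2}. Outside the exceptional case the flow is then isomorphic, after a constant change of speed, to the geodesic flow of a closed hyperbolic surface.

Theorem \ref{thm:A} rests on a coding, which exists for all regular measures. For a countable set $A$, let $\sigma$ be the left shift on $A^{\Z}$, and write $x^-=(x_j)_{j<0}$ and $x^+=(x_j)_{j\geq0}$.

\begin{maintheorem}\label{thm:B}
Let $m$ be ergodic and regular, and not carried by a periodic orbit. Then the flow is isomorphic to a suspension over $(A^{\Z},\sigma,\mu)$, with $A$ countable and $\mu$ an ergodic probability, under an integrable roof $r$. Moreover:
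\begin{enumerate}
\item $r\geq2$ and $r$ depends only on $x^+$;
\item $r=r'+g\circ\sigma-g$ almost everywhere, where $g$ and $r'$ are Borel, $r'\geq2$, and $r'$ depends only on $(x_j)_{j\leq0}$;
\item if $m$ is quasi-product, then $\mu\ll\rho^-\otimes\rho^+$ for some finite measures $\rho^\pm$ in the variables $x^\pm$.
\end{enumerate}
\end{maintheorem}

\subsection{Technical considerations}

In a CAT(0) space no rate is available for the convergence of asymptotic geodesics. This affects the usual argument in two places.

First, one cannot show by a summable estimate that unstable pieces avoid the boundary of a partition. We remove the boundary effect altogether by constructing a Markov box. The construction follows the method of nice or nested sets in non-invertible dynamics \cite{RL,Pin}: one enlarges a set by all chains of small copies attached to it. Such chains are usually controlled by a geometric series. Here we control them by conjugating the returns of a small box to returns of one fixed box, where qualitative contraction is enough.

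Second, the roof is merely measurable, so we cannot conclude that two orbits with the same past remain synchronized. They do so outside a set of times of density zero, and this suffices for the Ornstein--Weiss argument. The replacement of contraction by closeness at most times, obtained from Lusin's and Birkhoff's theorems, is a technique used by Ponce, Tahzibi and Var\~ao \cite{PTV} for derived from Anosov diffeomorphisms, under a Kolmogorov hypothesis. We derive the Kolmogorov property from the two one-sided roofs in Theorem \ref{thm:B}, by a Hopf argument. Our use of absolute continuity with respect to a product measure goes back to Ledrappier \cite{Led}.

\subsection{Generalization to other geometries}\label{sec:other}

The proofs use only the action on the boundary, and they apply to two further settings.

\smallskip
\emph{Hilbert geometries.} Let $\Omega$ be a properly convex open subset of a real projective space, with its Hilbert metric, and let $\Gamma$ be a discrete group of projective automorphisms of $\Omega$. The geodesic flow moves along straight lines. A point of $\partial\Omega$ is \emph{smooth} if it has a unique supporting hyperplane, and \emph{strongly extremal} if it lies on no nontrivial segment of $\partial\Omega$. Here we call a measure regular if both endpoints of almost every line are smooth and strongly extremal.

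\smallskip
\emph{Convergence groups.} Let $\Gamma$ act as a convergence group on a compact metrizable space $M$. Thus every sequence of distinct elements has a subsequence $(\gamma_n)$ with a repelling point $\omega$, meaning that $\gamma_n$ converges to a constant locally uniformly on $M\setminus\{\omega\}$. Let $\kappa,\bar\kappa:\Gamma\times M\to\R$ be continuous cocycles, and let $G$ be a continuous function on the set $M^{(2)}$ of pairs of distinct points, such that
\[
\bar\kappa(\gamma,\eta)+\kappa(\gamma,\xi)=G(\gamma\eta,\gamma\xi)-G(\eta,\xi).
\]
Assume that for every $(\gamma_n)$ as above, $\kappa(\gamma_n,\cdot)$ and $\bar\kappa(\gamma_n,\cdot)$ tend to $+\infty$ locally uniformly on $M\setminus\{\omega\}$. Then the action $\gamma(\eta,\xi,t)=(\gamma\eta,\gamma\xi,t+\kappa(\gamma,\xi))$ on $M^{(2)}\times\R$ is proper, and translation in $t$ defines a flow on the quotient. Here we call every invariant probability regular.

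\begin{maintheorem}\label{thm:C}
Theorems \ref{thm:A} and \ref{thm:B} hold in both of these settings.
\end{maintheorem}

Blayac \cite{Bla} proved that a finite Bowen--Margulis measure of a non-elementary rank one convex projective manifold is regular and mixing, and that finiteness holds for compact manifolds. Relatively Anosov groups give flows of the second kind. Their Bowen--Margulis--Sullivan measures are finite, and are mixing when the length spectrum is non-arithmetic \cite{BCZZ}.

\begin{corollary}
Every finite Bowen--Margulis measure of a non-elementary rank one convex projective manifold is Bernoulli. So is every Bowen--Margulis--Sullivan measure of a relatively Anosov group with non-arithmetic length spectrum.
\end{corollary}

\section{Preliminaries}

\subsection{Currents and their flows}\label{sec:currents}

We treat the three settings at once. Let $Z^-$ and $Z^+$ be Borel subsets of compact metrizable spaces, with the induced topology, on which a countable group $\Gamma$ acts by homeomorphisms. Points of $Z=Z^-\times Z^+$ are written $z=(\eta,\xi)$. Let $b^\pm_\zeta(\gamma)$ be Borel functions of $\zeta\in Z^\pm$ such that
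\begin{equation}\label{eq:cocycle}
b^\pm_\zeta(\gamma\gamma')=b^\pm_\zeta(\gamma)+b^\pm_{\gamma^{-1}\zeta}(\gamma').
\end{equation}
Then $\Gamma$ acts on $Z\times\R$ by $\gamma^{-1}(z,t)=(\gamma^{-1}z,\,t-b^+_\xi(\gamma))$.

A \emph{current} is a $\sigma$-finite $\Gamma$-invariant measure $\lambda$ on $Z$ for which there is a Borel function $g$ with
\begin{equation}\label{eq:gromov}
b^+_\xi(\gamma)-b^-_\eta(\gamma)=g(\gamma^{-1}z)-g(z)
\end{equation}
for all $\gamma$ and almost every $z$. It has \emph{finite covolume} if, after removing an invariant null set from $Z$, the action on $Z\times\R$ has finite stabilizers and some Borel set of finite positive $\lambda\otimes dt$-measure meets every orbit exactly once. Normalizing the measure on this set gives a probability $m$ on $Y=\Gamma\backslash(Z\times\R)$, which does not depend on the set. Translation in $t$ induces a flow $\varphi^u$ on $Y$ that preserves $m$.

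Poincar\'e's recurrence theorem, applied to the image of $E\times[0,1]$ in $Y$, gives the following.

\begin{lemma}\label{lem:rec}
Let $\lambda$ have finite covolume and let $E\subset Z$ be Borel. For almost every $z\in E$, the set $\{b^+_\xi(\gamma):\gamma^{-1}z\in E\}$ is unbounded above and below.
\end{lemma}

For a CAT(0) space take $Z^\pm=\partial X$. For a Hilbert geometry take $Z^\pm$ to be the set of smooth, strongly extremal points. Fix a base point $o$ and put
\[
B_\zeta(p)=\lim_{y\to\zeta}\big(d(o,y)-d(p,y)\big),\qquad
b^+_\xi(\gamma)=B_\xi(\gamma o),\qquad b^-_\eta(\gamma)=-B_\eta(\gamma o).
\]
In a Hilbert geometry this limit exists at smooth points; see \cite{Bray,Bla}. The function $B_\zeta$ is $1$-Lipschitz and increases at unit speed along lines ending at $\zeta$. A line $c$ from $\eta$ to $\xi$ has the Hopf coordinates $(\eta,\xi,B_\xi(c(0)))$, and \eqref{eq:gromov} holds with $g=-(B_\eta+B_\xi)(c(0))$.

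For a convergence group take $Z^\pm=M$ and
\[
b^+_\xi(\gamma)=\kappa(\gamma,\gamma^{-1}\xi),\qquad b^-_\eta(\gamma)=-\bar\kappa(\gamma,\gamma^{-1}\eta),\qquad g=-G .
\]
In all three settings, the flow with a regular measure is thus the flow of a current of finite covolume.

\subsection{Contracting boxes}

A \emph{box} is a product $Q_0=U_0\times V_0$ of open sets $U_0\subset Z^-$ and $V_0\subset Z^+$. Its set of \emph{returns} is $\mathcal R=\{\gamma:Q_0\cap\gamma Q_0\neq\emptyset\}$. For $\gamma\in\mathcal R$, let $\ell(\gamma)$ be the value of $b^+_\xi(\gamma)$ at some chosen point of $Q_0\cap\gamma Q_0$.

\begin{definition}
The box $Q_0$ is \emph{contracting} if the following hold.
\begin{itemize}
\item[(B1)] There is $C>0$ such that $|b^+_\xi(\gamma)-b^-_\eta(\gamma)|\leq C/2$ whenever $(\eta,\xi)\in Q_0\cap\gamma Q_0$.
\item[(B2)] For each $L$, only finitely many $\gamma\in\mathcal R$ satisfy $|\ell(\gamma)|\leq L$.
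\item[(B3)] For each $\xi\in V_0$ and each neighborhood $W$ of $\xi$, there are a neighborhood $W'$ of $\xi$ and $L>0$ such that
\[
\gamma\in\mathcal R,\quad \ell(\gamma)\geq L,\quad \gamma V_0\cap W'\neq\emptyset\quad\Longrightarrow\quad\gamma V_0\subset W.
\]
The same holds at each $\eta\in U_0$, with $\ell(\gamma)\leq-L$ and $\gamma U_0$.
\end{itemize}
\end{definition}

Since $Q_0\cap\gamma Q_0$ is a product set, (B1) gives
\begin{equation}\label{eq:ell}
|b^+_\xi(\gamma)-\ell(\gamma)|\leq C,\qquad |b^-_\eta(\gamma)-\ell(\gamma)|\leq C\qquad\text{on }Q_0\cap\gamma Q_0 .
\end{equation}
Since $b^+_\xi(\gamma)=-b^+_{\gamma^{-1}\xi}(\gamma^{-1})$, we also have
\begin{equation}\label{eq:inverse}
|\ell(\gamma)+\ell(\gamma^{-1})|\leq2C .
\end{equation}

\begin{proposition}\label{prop:boxes}
In each of the three settings, the current of a regular measure gives positive mass to a contracting box.
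\end{proposition}

\begin{proof}
As $Z$ is second countable, it is enough to show that almost every point lies in a contracting box.

\emph{CAT(0) spaces and Hilbert geometries.} For almost every pair there are a box $Q_0$ containing it and $R>0$ such that every pair in $Q_0$ is joined by a line, and every such line meets the ball $B(o,R)$. In the CAT(0) case this holds around the endpoints of any line that bounds no flat half-plane \cite[Lemma III.3.1]{Bal}. In the projective case it follows from the continuity of straight lines.

Let $(\eta,\xi)\in Q_0\cap\gamma Q_0$. A line $c$ from $\eta$ to $\xi$ can be parametrized so that $c(0)\in B(o,R)$ and $c(\tau)\in B(\gamma o,R)$ for some $\tau\in\R$. Both $b^+_\xi(\gamma)$ and $b^-_\eta(\gamma)$ are within $2R$ of $\tau$, and $|\tau|\geq d(o,\gamma o)-2R$. This proves (B1) and (B2).

For (B3) we use that, if $d(p,q)\leq D$, then the ray $[p,\zeta)$ lies in the closed $D$-neighborhood of $[q,\zeta)$. This holds because such neighborhoods are convex; for Hilbert geometries see \cite[\S1]{CoLT}. Suppose $\ell(\gamma)>2R$ and take the line $c$ corresponding to the chosen point of $Q_0\cap\gamma Q_0$, so that $\tau>0$. Let $\xi'\in\gamma V_0$. Since $\eta\in\gamma U_0$, a line from $\eta$ to $\xi'$ contains a point $p\in B(\gamma o,R)$. Now $o$ is within $R$ of $[c(\tau),\eta)$, hence within $3R$ of a point $q\in[p,\eta)$. As $p\in[q,\xi')$, the point $p$ is within $3R$ of $[o,\xi')$. Thus every ray from $o$ to a point of $\gamma V_0$ passes within $4R$ of $\gamma o$.

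Suppose now that $\ell(\gamma_n)\to+\infty$, that $\xi_n,\xi_n'\in\gamma_nV_0$, and that $\xi_n\to\xi\in V_0$. We must show $\xi_n'\to\xi$. There are points $p_n\in[o,\xi_n)$ and $p_n'\in[o,\xi_n')$ with $d(p_n,p_n')\leq8R$ and $d(o,p_n)\to\infty$. In a CAT(0) space the claim follows from the convexity of the distance. In a Hilbert geometry, suppose that a subsequence of $\xi_n'$ tends to $\xi'\neq\xi$ in $\partial\Omega$. Then $p_n\to\xi$ and $p'_n\to\xi'$, and the open segment $(\xi,\xi')$ lies in $\Omega$ because $\xi$ is strongly extremal. So the segments $[p_n,p_n']$ meet a fixed compact subset of $\Omega$, a contradiction. The statement about $U_0$ is symmetric.

\emph{Convergence groups.} Take any $U_0,V_0$ with disjoint closures. Then $G$ is bounded on $Q_0$, which gives (B1). Consider distinct returns $\gamma_n$ with a repelling point $\omega$. If $\omega\notin\overline{V_0}$, then $\ell(\gamma_n)\to+\infty$ and $\operatorname{diam}\gamma_nV_0\to0$. Otherwise $\omega\notin\overline{U_0}$, so $\ell(\gamma_n)\to-\infty$ by \eqref{eq:ell}, and $\operatorname{diam}\gamma_nU_0\to0$. This gives (B2) and (B3).
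\end{proof}

\subsection{The Kolmogorov property}

Let $T$ be an automorphism of a Lebesgue probability space. Its Pinsker $\sigma$-algebra $\Pi(T)$ is its largest factor of zero entropy, and $T$ is \emph{Kolmogorov} if $\Pi(T)$ is trivial. For a flow, $\Pi(\varphi^u)$ is flow-invariant and is the same for all $u\neq0$.

\begin{theorem}[Rokhlin--Sinai; see \cite{Rok}]\label{thm:RS}
\hfill
\begin{enumerate}
\item If a $\sigma$-algebra $\mathcal A$ satisfies $T^{-1}\mathcal A\subset\mathcal A$ and $\bigvee_nT^n\mathcal A$ is the whole $\sigma$-algebra, then $\Pi(T)\subset\mathcal A$ modulo null sets.
\item If $T$ is Kolmogorov and $P$ is a finite partition, then $\bigcap_N\bigvee_{n\geq N}T^{-n}P$ is trivial.
\end{enumerate}
\end{theorem}

\subsection{The very weak Bernoulli property}

The distance $\bar d_n$ between two laws on words of length $n$ is the least expected proportion of disagreeing letters, over all couplings. A stationary process $(X_i)_{i\in\Z}$ with finitely many values is \emph{very weak Bernoulli} if for every $\varepsilon>0$ there is $n$ such that
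\[
\mathbb E\,\bar d_n\big(\operatorname{law}(X_1,\dots,X_n\mid X_0,X_{-1},\dots),\ \operatorname{law}(X_1,\dots,X_n)\big)<\varepsilon .
\]
A flow is \emph{Bernoulli} if its time-one map is isomorphic to a Bernoulli shift. Infinite entropy is allowed.

\begin{theorem}[Ornstein; see \cite{Orn,OW}]\label{thm:Orn}
A very weak Bernoulli process is isomorphic to a Bernoulli shift. An automorphism generated by an increasing sequence of Bernoulli factors is Bernoulli. Every Bernoulli automorphism is the time-one map of a flow.
\end{theorem}

\section{Proof of Theorem \ref{thm:B}}

For the rest of the paper, $\lambda$ is a current of finite covolume that gives positive mass to a contracting box $Q_0=U_0\times V_0$. We assume that its flow is ergodic and is not a single periodic orbit. By Proposition \ref{prop:boxes}, this covers all three settings.

\subsection{Stabilizers and atoms}

\begin{lemma}\label{lem:free}
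We may assume that almost every $z\in Z$ has trivial stabilizer.
\end{lemma}

\begin{proof}
By ergodicity, the periodic points of $Y$ form a null set. If $\gamma$ fixes $z$ and $b^+_\xi(\gamma)\neq0$, then $(z,t)$ projects to a periodic point. So for almost every $z$, the stabilizer of $z$ equals that of $(z,t)$ and is finite. Its conjugacy class is a flow-invariant function on $Y$ with countably many values, so it is almost everywhere constant. Choose a group $F$ in this class such that the set $Z_F$ of points with stabilizer exactly $F$ satisfies $\lambda(Z_F\cap Q_0)>0$.

Let $N$ be the normalizer of $F$. Almost every $\Gamma$-orbit in $Z\times\R$ meets $Z_F\times\R$ in exactly one $N$-orbit. Replace $Z^\pm$ by the fixed sets of $F$, the group $\Gamma$ by $N/F$, and $\lambda$ by its restriction to $Z_F$. At a fixed point $\zeta$ of $F$, the map $b^\pm_\zeta$ is a homomorphism from $F$ to $\R$, so it vanishes. Hence the cocycles descend to $N/F$. The flow is unchanged, the trace of $Q_0$ is a contracting box of positive measure, and a quasi-product current remains quasi-product.
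\end{proof}

\begin{lemma}\label{lem:atoms}
All sets $Z^-\times\{\xi\}$ and $\{\eta\}\times Z^+$ are null.
\end{lemma}

\begin{proof}
By \eqref{eq:ell} and (B2), the set $Q_0\times[0,1]$ meets only finitely many of its translates, so $\lambda(Q_0)<\infty$. By ergodicity, $\Gamma Q_0$ has full measure. If some set $Z^-\times\{\xi\}$ is not null, we may therefore assume that $E=U_0\times\{\xi\}$ is contained in $Q_0$ and is not null.

By Lemma \ref{lem:rec} there are $z\in E$ and returns $\gamma_n$ with $z\in\gamma_nE$ and $\ell(\gamma_n)\to-\infty$. By (B3), the sets $\gamma_nE=\gamma_nU_0\times\{\xi\}$ shrink to $z$. Hence $\lambda(\{z\})\geq\lambda(E)>0$. Then one flow orbit has positive measure, so it is periodic and carries $m$, a contradiction. The other case is symmetric.
\end{proof}

\subsection{Contraction relative to a small box}

By Lemmas \ref{lem:rec}, \ref{lem:free} and \ref{lem:atoms}, we can fix $z_0=(\eta_0,\xi_0)\in Q_0\cap\operatorname{supp}\lambda$ with the following properties. Its stabilizer is trivial, neither $\eta_0$ nor $\xi_0$ is isolated, and the conclusion of Lemma \ref{lem:rec} holds at $z_0$ for every neighborhood $E$ of $z_0$.

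Choose open sets $V_1\subsetneq V_0$ and $U_1\subsetneq U_0$ containing $\xi_0$ and $\eta_0$. Applying (B3) twice on each side, we find $L>0$ and open sets
\[
V_1\supset V_2\supset V_3\ni\xi_0,\qquad U_1\supset U_2\supset U_3\ni\eta_0
\]
such that, for $\gamma\in\mathcal R$ and $i=1,2$,
\begin{equation}\label{eq:big}
\begin{aligned}
\ell(\gamma)\geq L,\quad \gamma V_0\cap V_{i+1}\neq\emptyset\ &\Longrightarrow\ \gamma V_0\subset V_i,\\
\ell(\gamma)\leq-L,\quad \gamma U_0\cap U_{i+1}\neq\emptyset\ &\Longrightarrow\ \gamma U_0\subset U_i .
\end{aligned}
\end{equation}
The next lemma removes the restriction $|\ell(\gamma)|\geq L$ by passing to a smaller box.

\begin{lemma}\label{lem:small}
There are open sets $V^0\supsetneq V^1\supset V^2\supset V^3\ni\xi_0$ and $U^0\supsetneq U^1\supset U^2\supset U^3\ni\eta_0$, with $Q=U^0\times V^0\subset Q_0$, and a set $\mathcal R^+\subset\Gamma$, such that:
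\begin{enumerate}
\item $\{\gamma\neq1:Q\cap\gamma Q\neq\emptyset\}$ is the disjoint union of $\mathcal R^+$ and $(\mathcal R^+)^{-1}$;
\item if $\gamma\in\mathcal R^+$, then $b^+_\xi(\gamma)\geq2$ and $b^-_\eta(\gamma)\geq2$ on $Q\cap\gamma Q$;
\item if $\gamma\in\mathcal R^+$ and $i=1,2$, then
\[
\gamma V^0\cap V^{i+1}\neq\emptyset\ \Rightarrow\ \gamma V^0\subset V^i,\qquad
\gamma^{-1}U^0\cap U^{i+1}\neq\emptyset\ \Rightarrow\ \gamma^{-1}U^0\subset U^i .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By recurrence, choose $a,c\in\mathcal R$ with $a^{-1}z_0,\,c^{-1}z_0\in U_3\times V_3$ and with $\ell(a)$ and $-\ell(c)$ larger than $L+2C$. Set
\[
V^i=aV_i,\qquad U^i=cU_i\qquad(0\leq i\leq3).
\]
Each of $aV_0$ and $c^{-1}V_0$ meets $V_3$, and each of $cU_0$ and $a^{-1}U_0$ meets $U_3$. By \eqref{eq:inverse} and \eqref{eq:big}, the first two sets lie in $V_0$ and the last two lie in $U_0$. Therefore
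\begin{equation}\label{eq:inside}
Q\subset Q_0\cap aQ_0\cap cQ_0 .
\end{equation}

By (B3), $Q$ shrinks to $z_0$ as $\ell(a)$ and $-\ell(c)$ grow. By (B2), only finitely many returns have $|\ell|\leq L+6C+2$, and each nontrivial one moves $z_0$. So we can choose $a$ and $c$ such that $|\ell(\gamma)|>L+6C+2$ for all $\gamma\neq1$ with $Q\cap\gamma Q\neq\emptyset$. Let $\mathcal R^+$ consist of those $\gamma$ for which $\ell(\gamma)>0$. Then (1) follows from \eqref{eq:inverse}, and (2) from \eqref{eq:ell}.

Let $z\in Q\cap\gamma Q$ and $e\in\{a,c\}$. By \eqref{eq:inside}, $e^{-1}z\in Q_0\cap e^{-1}\gamma eQ_0$, so $e^{-1}\gamma e\in\mathcal R$. By \eqref{eq:cocycle},
\[
b^+_{e^{-1}\xi}(e^{-1}\gamma e)=b^+_\xi(\gamma)+b^+_{\gamma^{-1}\xi}(e)-b^+_\xi(e).
\]
Both $z$ and $\gamma^{-1}z$ belong to $Q_0\cap eQ_0$. Applying \eqref{eq:ell} to the four terms gives
\[
|\ell(e^{-1}\gamma e)-\ell(\gamma)|\leq4C .
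\]
Hence, for $\gamma\in\mathcal R^+$, we have $\ell(a^{-1}\gamma a)\geq L$ and $\ell(c^{-1}\gamma^{-1}c)\leq-L$. Statement (3) is \eqref{eq:big} applied to these two elements.
\end{proof}

\subsection{The Markov box}

\begin{proposition}\label{prop:markov}
There is a box $B=U\times V\subset Q$ containing $z_0$ such that every $\gamma\in\mathcal R^+$ with $B\cap\gamma B\neq\emptyset$ satisfies $\gamma V\subset V$ and $U\subset\gamma U$.
\end{proposition}

\begin{proof}
The set
\[
\mathcal N=\{\gamma\in\Gamma:\ \gamma V^0\subset V^0,\ U^0\subset\gamma U^0\}
\]
contains $1$ and is closed under multiplication. Make it a graph by joining distinct $\gamma,\gamma'$ when $\gamma V^3\cap\gamma'V^3\neq\emptyset$.

\smallskip
\emph{Claim.} Let $\mathcal E\subset\mathcal N$ be finite and connected, and let $\gamma_0\in\mathcal E$ be such that $\gamma_0V^0$ is maximal for inclusion among the sets $\gamma V^0$, $\gamma\in\mathcal E$. Then $\bigcup_{\gamma\in\mathcal E}\gamma V^3\subset\gamma_0V^2$.

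\smallskip
We argue by induction on the size of $\mathcal E$. Clearly $\gamma_0V^3\subset\gamma_0V^2$. Let $\mathcal E'$ be a component of $\mathcal E\setminus\{\gamma_0\}$. By induction there is $\gamma_1\in\mathcal E'$ with $\bigcup_{\gamma\in\mathcal E'}\gamma V^3\subset\gamma_1V^2$. Since $\mathcal E'$ is adjacent to $\gamma_0$,
\[
\gamma_0V^3\cap\gamma_1V^2\neq\emptyset .
\]
Both $\gamma_0U^0$ and $\gamma_1U^0$ contain $U^0$, so $\gamma_0Q$ meets $\gamma_1Q$. Hence one of $\gamma_1^{-1}\gamma_0$ and $\gamma_0^{-1}\gamma_1$ lies in $\mathcal R^+$. In the first case, Lemma \ref{lem:small}(3) with $i=1$ gives $\gamma_0V^0\subset\gamma_1V^1\subsetneq\gamma_1V^0$, contrary to maximality. So the second case holds, and the same statement with $i=2$ gives $\gamma_1V^0\subset\gamma_0V^2$. This proves the claim.

\smallskip
Let $\mathcal C$ be the component of $1$ in $\mathcal N$, and put $V=\bigcup_{\gamma\in\mathcal C}\gamma V^3$. This set is open, and the claim with $\gamma_0=1$ gives $V^3\subset V\subset V^2$. Suppose that $\gamma\in\mathcal N$ and $\gamma V\cap V\neq\emptyset$. Then $\gamma\mathcal C$ is a connected subset of $\mathcal N$ that meets $\mathcal C$ or is adjacent to it. So $\gamma\mathcal C\subset\mathcal C$, and $\gamma V\subset V$.

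The same construction with $\mathcal N^{-1}$ and the sets $U^i$ gives an open set $U$ with $U^3\subset U\subset U^2$, such that $\gamma\in\mathcal N$ and $\gamma^{-1}U\cap U\neq\emptyset$ imply $\gamma^{-1}U\subset U$.

Finally, let $\gamma\in\mathcal R^+$ satisfy $B\cap\gamma B\neq\emptyset$. Then $\gamma V^0$ meets $V^2$ and $\gamma^{-1}U^0$ meets $U^2$. By Lemma \ref{lem:small}(3), $\gamma\in\mathcal N$, and the two properties just proved apply.
\end{proof}

\subsection{The coding}

Let $A=\{\gamma\in\mathcal R^+:B\cap\gamma B\neq\emptyset\}$. For $z\in B$ put $\Gamma_z=\{\gamma:z\in\gamma B\}$. If $\gamma,\gamma'\in\Gamma_z$ are distinct, then $\gamma^{-1}\gamma'$ lies in $A$ or in $A^{-1}$. In the first case, \eqref{eq:cocycle} and Lemma \ref{lem:small}(2) give
\[
b^+_\xi(\gamma')-b^+_\xi(\gamma)\geq2,\qquad b^-_\eta(\gamma')-b^-_\eta(\gamma)\geq2 .
\]
So $b^+_\xi$ and $b^-_\eta$ define the same discrete order on $\Gamma_z$. By Proposition \ref{prop:markov}, the elements that come after $1$ and before $1$ are, respectively,
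\[
\{\gamma\in A:\xi\in\gamma V\}\qquad\text{and}\qquad\{\gamma\in A^{-1}:\eta\in\gamma U\}.
\]
Let $V_\infty\subset V$ and $U_\infty\subset U$ be the Borel sets on which these are infinite. By Lemma \ref{lem:rec}, $B_\infty=U_\infty\times V_\infty$ has full measure in $B$. Also $\lambda(B)>0$, since $z_0\in\operatorname{supp}\lambda$.

For $z\in B_\infty$, list $\Gamma_z$ in order as $(h_j)_{j\in\Z}$ with $h_0=1$, and put
\[
x_j=h_j^{-1}h_{j+1}\in A .
\]
Then $x^+$ depends only on $\xi$, and $x^-$ only on $\eta$. Conversely, $\xi\in h_jV_0$ and $\ell(h_j)\to+\infty$ as $j\to+\infty$, so by (B3) the sets $h_jV_0$ shrink to $\xi$. Thus $x^+$ determines $\xi$, and likewise $x^-$ determines $\eta$. The coding $z\mapsto x$ is therefore the product of two Borel injections, each of which has a Borel image and a Borel inverse.

The map $z\mapsto h_1^{-1}z$ is a bijection of $B_\infty$, coded by $\sigma$. It is given piecewise by elements of $\Gamma$, so it preserves $\lambda$. Define
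\[
r(x)=b^+_\xi(x_0),\qquad r'(x)=b^-_\eta(x_0),
\]
and give these functions the value $2$ on one-sided sequences that do not occur. With \eqref{eq:gromov}, this gives (1) and (2) of Theorem \ref{thm:B}.

For $z\in B_\infty$ and $t\in\R$ there is exactly one $j$ with $b^+_\xi(h_j)\leq t<b^+_\xi(h_{j+1})$. Hence $\{(z,t):z\in B_\infty,\ 0\leq t<r\}$ meets each orbit in $\Gamma B_\infty\times\R$ exactly once. By ergodicity, $\Gamma B_\infty$ has full measure. So the flow is the suspension of $\sigma$ under $r$, and $\int_Br\,d\lambda<\infty$. Let $\mu$ be the image of the normalized restriction of $\lambda$ to $B_\infty$. It is ergodic because the flow is. If $\lambda\ll\nu^-\otimes\nu^+$, then (3) holds with $\rho^-$ and $\rho^+$ the images of $\nu^-|_{U_\infty}$ and $\nu^+|_{V_\infty}$. \qed

\section{Proof of Theorem \ref{thm:A}}

Assume now that $\lambda$ is quasi-product, and use the model of Theorem \ref{thm:B}. Thus $Y$ is the quotient of $A^{\Z}\times\R$ by the identification $(x,t)\sim(\sigma x,t-r(x))$. Let $\Pi$ be the Pinsker $\sigma$-algebra of the flow.

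\subsection{The Pinsker factor}

\begin{lemma}\label{lem:pinsker}
Either $\Pi$ is trivial, or there are $c>0$ and a measurable map $\theta:A^{\Z}\to\R/c\Z$ such that, almost everywhere, $\theta\circ\sigma=\theta+r$, the map $\theta$ depends only on $x^+$, and $\theta-g$ depends only on $x^-$. In the second case $\Pi$ is generated by $(x,t)\mapsto t+\theta(x)$.
\end{lemma}

\begin{proof}
The identification has the two fundamental domains
\[
D^+=\{0\leq t<r(x)\},\qquad D^-=\{-r'(\sigma^{-1}x)\leq t+g(x)<0\}.
\]
Let $\mathcal F$ be the $\sigma$-algebra on $Y$ generated by $(x^+,t)$ on $D^+$, and let $\mathcal G$ be generated by $(x^-,t+g(x))$ on $D^-$. Since $r$ depends only on $x^+$, we have $\varphi^{-1}\mathcal F\subset\mathcal F$. Since $r'\circ\sigma^{-1}$ depends only on $x^-$, we have $\varphi^{1}\mathcal G\subset\mathcal G$. The translates of either $\sigma$-algebra separate points. Theorem \ref{thm:RS}(1), applied to $\varphi^1$ and $\varphi^{-1}$, gives $\Pi\subset\mathcal F\cap\mathcal G$.

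Let $F$ be a bounded real function that generates $\Pi$, lifted to $A^{\Z}\times\R$. For every $n\in\Z$, the function $F\circ\varphi^n$ is measurable for both $\mathcal F$ and $\mathcal G$. As $r,r'\geq2$, there are Borel functions $F^\pm$ such that, for almost every $x$,
\begin{equation}\label{eq:hopf}
F(x,\cdot)=F^+(x^+,\cdot)=F^-(x^-,\,\cdot+g(x))\qquad\text{in }L^1_{\rm loc}(\R).
\end{equation}

Write $\mu=f\cdot(\rho^-\otimes\rho^+)$. The set of $x$ that satisfy \eqref{eq:hopf} and $\int f(\cdot,x^+)\,d\rho^->0$ has positive $\rho^-\otimes\rho^+$-measure. So it has a slice $E$, over some fixed past $p$, with $\rho^+(E)>0$, and then $\mu\{x:x^+\in E\}>0$. For almost every $x$ with $x^+\in E$, the function $F(x,\cdot)$ is a translate of $H=F^-(p,\cdot)$. Since $F(\sigma x,\cdot)=F(x,\,\cdot+r(x))$, being a translate of $H$ is a $\sigma$-invariant property. By ergodicity it holds almost everywhere.

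Let $\Lambda$ be the closed group of periods of $H$. The map $u\mapsto H(\cdot+u)$ is a continuous injection of $\R/\Lambda$ into $L^1_{\rm loc}(\R)$, so its image and its inverse are Borel. Thus $F(x,\cdot)=H(\cdot+\theta(x))$ for a measurable map $\theta:A^{\Z}\to\R/\Lambda$, and $\theta\circ\sigma=\theta+r$. By \eqref{eq:hopf}, $\theta$ depends only on $x^+$ and $\theta-g$ only on $x^-$.

The map $\Theta(x,t)=t+\theta(x)$ is defined on $Y$ and sends $m$ to a translation-invariant probability on $\R/\Lambda$. Hence $\Lambda\neq\{0\}$. If $\Lambda=\R$, then $F$ is constant. If $\Lambda=c\Z$, then $\Theta$ is a factor of zero entropy and $F=H\circ\Theta$, so $\Theta$ generates $\Pi$.
\end{proof}

In the second case, $c$ is the period of the Pinsker factor and does not depend on the coding. We divide $b^\pm$ and $g$ by $c$, which only rescales time, and apply Theorem \ref{thm:B} and Lemma \ref{lem:pinsker} again. So we may assume $c=1$. Let $\theta^+(x^+)$ and $\theta^-(x^-)$ be the representatives of $\theta$ and $\theta-g$ in $[0,1)$. Use the coordinate $t+\theta^+$ in place of $t$, and replace $r$, $r'$, $g$ by
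\[
r+\theta^+-\theta^+\circ\sigma,\qquad r'+\theta^--\theta^-\circ\sigma,\qquad g+\theta^--\theta^+ .
\]
These functions are integer-valued and the first two exceed $1$, so the conclusions of Theorem \ref{thm:B} still hold. Now $Y=Y_0\times[0,1)$, where $Y_0$ is the set of points with $t\in\Z$, and $\varphi^1=T_0\times\mathrm{id}$. Since $\Pi$ is generated by the second coordinate, $T_0$ is Kolmogorov.

We treat the two cases together. Let $(W,T)$ be $(Y,\varphi^1)$ in the first, \emph{continuous} case and $(Y_0,T_0)$ in the second, \emph{discrete} case. We write $m$ for its invariant probability and $y=(x,t)$, with $0\leq t<r(x)$, for its points. In both cases $T$ is Kolmogorov.

\subsection{Points with a common past}

Enumerate the alphabet $A$. For $k\geq1$ define a finite partition $P_k$ of $W$ as follows. The points with $t\geq1$ form one atom. For $t<1$, the partition records $\lfloor2^kt\rfloor$, together with $x_0$ if $x_0$ is among the first $k$ letters and a common symbol otherwise.

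The flow orbit of $y=(x,t)$ passes through $(\sigma^jx,0)$ at the time $t_j(y)$ given by
\[
t_0(y)=-t,\qquad t_{j+1}(y)=t_j(y)+r(\sigma^jx).
\]
The point $T^ny$ lies in $\{t<1\}$ exactly when $n=\lceil t_j(y)\rceil$ for some $j$, and then $T^ny=(\sigma^jx,\,n-t_j(y))$. So the names $(P_k(T^ny))_{n\in\Z}$, for all $k$, determine all the pairs $(t_j,x_j)$, and hence $y$. The factors generated by the $P_k$ therefore increase to the whole $\sigma$-algebra.

Fix $P=P_k$ and $0<\delta<1/2$, and put
\[
\pi(x,t)=\big(x^-,\ \lfloor(t+g(x))/\delta\rfloor\big).
\]

\begin{lemma}\label{lem:names}
There is a set $W_0\subset W$ of full measure such that, if $y,\tilde y\in W_0$ and $\pi(y)=\pi(\tilde y)$, then
\[
\limsup_{n\to\infty}\frac1n\,\#\{1\leq i\leq n:\ P(T^{-i}y)\neq P(T^{-i}\tilde y)\}\leq2^{k+3}\delta .
\]
\end{lemma}

\begin{proof}
We take for $W_0$ the set where the identity in Theorem \ref{thm:B}(2) holds along the orbit and where the countably many applications of Birkhoff's theorem below are valid. Write $y=(x,t)$ and $\tilde y=(\tilde x,\tilde t)$. For $j<0$,
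\[
t_j(y)=-\sum_{i=j}^{-1}r'(\sigma^ix)+g(\sigma^jx)-(t+g(x)).
\]
The sum depends only on $x^-$. Hence
\begin{equation}\label{eq:sync}
|t_j(y)-t_j(\tilde y)|\leq\delta+\Delta_j,\qquad\text{where }\Delta_j=|g(\sigma^jx)-g(\sigma^j\tilde x)| .
\end{equation}

For each $q\geq1$ choose a function $g_q$ of finitely many coordinates such that $E_q=\{|g-g_q|>\delta/2\}$ has $\mu$-measure less than $1/q$. Since $x^-=\tilde x^-$, we have $g_q(\sigma^jx)=g_q(\sigma^j\tilde x)$ for all sufficiently negative $j$. For such $j$, the inequality $\Delta_j>\delta$ forces $\sigma^jx\in E_q$ or $\sigma^j\tilde x\in E_q$. By Birkhoff's theorem, $\{j<0:\Delta_j>\delta\}$ has upper density at most $2/q$ for every $q$. So it has density zero.

Call $j<0$ \emph{bad} if $t_j(y)$ and $t_j(\tilde y)$ lie in different intervals of the form $\big((l-1)2^{-k},\,l2^{-k}\big]$. If $j$ is not bad, then $\lceil t_j(y)\rceil=\lceil t_j(\tilde y)\rceil$, and the two names agree at that time because $x_j=\tilde x_j$. The names can therefore differ at a negative time only if that time is $\lceil t_j(y)\rceil$ or $\lceil t_j(\tilde y)\rceil$ for $j=0$ or for a bad $j$. Since $t_j\leq2j$ for $j<0$, the number of disagreements in $[-n,-1]$ is at most
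\[
2+2\,\#\{\text{bad }j\in[-n,-1]\}.
\]

In the discrete case the times $t_j$ are integers. By \eqref{eq:sync}, every bad $j$ has $\Delta_j>\delta$, and we are done.

In the continuous case, a bad $j$ with $\Delta_j\leq\delta$ satisfies $\operatorname{dist}(t_j(y),2^{-k}\Z)\leq2\delta$. It then gives a visit of the $T$-orbit of $y$, at the time $\lceil t_j(y)\rceil$, to the set
\[
S=\{(x,t):\ t<1,\ \operatorname{dist}(t,2^{-k}\Z)\leq2\delta\}.
\]
With $\bar r=\int r\,d\mu$, we have $m(S)\leq2^{k+2}\delta/\bar r$ and $t_{-n}(y)/n\to-\bar r$. Since $T$ is ergodic, these indices $j$ have upper density at most $2^{k+2}\delta$. The lemma follows.
\end{proof}

\subsection{Construction of the coupling}

Let $\mathcal H_N=\bigvee_{n\geq N}T^{-n}P$.

\begin{lemma}\label{lem:tv}
The expected total variation distance between $\operatorname{law}(\pi\mid\mathcal H_N)$ and $\operatorname{law}(\pi)$ tends to $0$ as $N\to\infty$.
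\end{lemma}

\begin{proof}
Let $\mathcal F$ be the $\sigma$-algebra on $W$ generated by $(x^+,t)$. Since $r$ depends only on $x^+$, the conditional law of $x^-$ given $\mathcal F$ is proportional to $f(\cdot,x^+)\rho^-$. So the conditional law of $\pi$ given $\mathcal F$ has a density $K_y$ with respect to $\rho$, the product of $\rho^-$ and the counting measure on $\Z$. The map $y\mapsto K_y$ is measurable, with values in the unit sphere of the separable space $L^1(\rho)$.

The partition $P$ is $\mathcal F$-measurable and $T^{-1}\mathcal F\subset\mathcal F$, so $\mathcal H_N\subset\mathcal F$ for $N\geq0$. Hence $\operatorname{law}(\pi\mid\mathcal H_N)$ has the density $\mathbb E[K\mid\mathcal H_N]$. By Theorem \ref{thm:RS}(2), $\bigcap_N\mathcal H_N$ is trivial, and so
\[
\mathbb E\,\big\|\mathbb E[K\mid\mathcal H_N]-\mathbb EK\big\|_{L^1(\rho)}\longrightarrow0 .
\]
Indeed, for maps $K$ with finitely many values this is the reverse martingale theorem. The general case follows by approximation in $L^1(m;L^1(\rho))$, where conditional expectation is a contraction.
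\end{proof}

\begin{lemma}\label{lem:vwb}
The process $X_i=P\circ T^{-i}$ is very weak Bernoulli.
\end{lemma}

\begin{proof}
Given $0<\varepsilon<1$, take $\delta=2^{-k-3}\varepsilon$. Choose $N$ such that the expected distance in Lemma \ref{lem:tv} is less than $\varepsilon$. Couple $m(\cdot\mid\mathcal H_N)$ with $m$ as follows: take a maximal coupling of the two laws of $\pi$, and then draw each point from its own measure conditioned on its value of $\pi$. Averaging over $\mathcal H_N$ gives a random pair $(y,\tilde y)$ in which both points have law $m$, and $\pi(y)\neq\pi(\tilde y)$ with probability less than $\varepsilon$.

Both points lie in $W_0$ almost surely. By Lemma \ref{lem:names} and Fatou's lemma, for large $n$ the expected proportion of indices $i\in[-N+1,n]$ with $X_i(y)\neq X_i(\tilde y)$ is less than $3\varepsilon$. The $\sigma$-algebra $\mathcal H_N$ is generated by $(X_i)_{i\leq-N}$. By stationarity, we have obtained the very weak Bernoulli inequality with the constant $3\varepsilon$ and block length $n+N$.
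\end{proof}

\subsection{Conclusion}

By Lemma \ref{lem:vwb} and Theorem \ref{thm:Orn}, each $P_k$ generates a Bernoulli factor, and hence $T$ is Bernoulli. In the continuous case, this says that the flow is Bernoulli.

In the discrete case, the flow is the suspension of the Bernoulli automorphism $T_0$ under the constant roof $1$. By Theorem \ref{thm:Orn}, $T_0=\psi^1$ for a Bernoulli flow $\psi$. The map
\[
Y_0\times[0,1)\longrightarrow Y_0\times\R/\Z,\qquad (y,s)\longmapsto(\psi^sy,\ s\bmod1)
\]
is an isomorphism from the suspension onto the product of $\psi$ and the rotation flow. This proves Theorem \ref{thm:A}. The last two sections used only the existence of a contracting box, so Theorem \ref{thm:C} is proved as well. \qed

\begin{thebibliography}{99}

\bibitem{ALP} E. Araujo, Y. Lima and M. Poletti, \emph{Symbolic dynamics for nonuniformly hyperbolic maps with singularities in high dimension}, Mem. Amer. Math. Soc. 301 (2024).

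\bibitem{Bab} M. Babillot, \emph{On the mixing property for hyperbolic systems}, Israel J. Math. 129 (2002).

\bibitem{Bal} W. Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem{Bla} P.-L. Blayac, \emph{Patterson--Sullivan densities in convex projective geometry}, Comment. Math. Helv. 99 (2024).

\bibitem{BCZZ} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Counting, mixing and equidistribution for GPS systems with applications to relatively Anosov groups}, preprint, 2024.

\bibitem{Bray} H. Bray, \emph{Ergodicity of Bowen--Margulis measure for the Benoist 3-manifolds}, J. Mod. Dyn. 16 (2020).

\bibitem{CCESW} B. Call, D. Constantine, A. Erchenko, N. Sawyer and G. Work, \emph{Local product structure for equilibrium states of geodesic flows and applications}, preprint, 2024.

\bibitem{CT} B. Call and D. J. Thompson, \emph{Equilibrium states for self-products of flows and the mixing properties of rank 1 geodesic flows}, J. Lond. Math. Soc. 105 (2022).

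\bibitem{CLT} D. Constantine, J.-F. Lafont and D. J. Thompson, \emph{Strong symbolic dynamics for geodesic flows on CAT($-1$) spaces and other metric Anosov flows}, J. \'Ec. polytech. Math. 7 (2020).

\bibitem{CoLT} D. Cooper, D. Long and S. Tillmann, \emph{On convex projective manifolds and cusps}, Adv. Math. 277 (2015).

\bibitem{KO} D. M. Kim and H. Oh, \emph{Relatively Anosov groups: finiteness, measure of maximal entropy, and reparameterization}, preprint, 2024.

\bibitem{Kn} G. Knieper, \emph{The uniqueness of the measure of maximal entropy for geodesic flows on rank 1 manifolds}, Ann. of Math. 148 (1998).

\bibitem{Led} F. Ledrappier, \emph{Sur la condition de Bernoulli faible et ses applications}, Lecture Notes in Math. 532, Springer, 1976.

\bibitem{LLS} F. Ledrappier, Y. Lima and O. Sarig, \emph{Ergodic properties of equilibrium measures for smooth three dimensional flows}, Comment. Math. Helv. 91 (2016).

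\bibitem{Lin} G. Link, \emph{Equidistribution and counting of orbit points for discrete rank one isometry groups of Hadamard spaces}, Tunis. J. Math. 2 (2020).

\bibitem{LL} F. Liu and X. Liu, \emph{Measure of maximal entropy for geodesic flows on noncompact manifolds of nonpositive curvature}, arXiv:2610.37439.

\bibitem{Orn} D. S. Ornstein, \emph{Ergodic theory, randomness, and dynamical systems}, Yale University Press, 1974.

\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{Geodesic flows are Bernoullian}, Israel J. Math. 14 (1973).

\bibitem{Pes} Ya. B. Pesin, \emph{Characteristic Lyapunov exponents and smooth ergodic theory}, Russian Math. Surveys 32 (1977).

\bibitem{Pin} V. Pinheiro, \emph{Expanding measures}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).

\bibitem{PTV} G. Ponce, A. Tahzibi and R. Var\~ao, \emph{On the Bernoulli property for certain partially hyperbolic diffeomorphisms}, Adv. Math. 329 (2018).

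\bibitem{Rat} M. Ratner, \emph{Anosov flows with Gibbs measures are also Bernoullian}, Israel J. Math. 17 (1974).

\bibitem{Ric1} R. Ricks, \emph{Flat strips, Bowen--Margulis measures, and mixing of the geodesic flow for rank one CAT(0) spaces}, Ergodic Theory Dynam. Systems 37 (2017).

\bibitem{Ric2} R. Ricks, \emph{The unique measure of maximal entropy for a compact rank one locally CAT(0) space}, Discrete Contin. Dyn. Syst. 41 (2021).

\bibitem{RL} J. Rivera-Letelier, \emph{A connecting lemma for rational maps satisfying a no-growth condition}, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem{Rok} V. A. Rokhlin, \emph{Lectures on the entropy theory of measure-preserving transformations}, Russian Math. Surveys 22 (1967).

\end{thebibliography}

\end{document}
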